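\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\a{\alpha}\def\ga{\gamma}\def\Ga{\Gamma}\def\ep{\epsilon}
\def\la{\lambda}\def\Om{\Omega}\def\pa{\partial}\def\les{\lesssim}
\def\R{\mathbb{R}}\def\N{\mathcal{N}}\def\K{\mathcal{K}}\def\T{\mathcal{T}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\begin{document}

\title{Quasilinear wave equations in arbitrarily moving inhomogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove small data global existence, decay and scattering for quasilinear wave
equations with null condition on $(\R^{3+1},g)$, where $g$ is a superposition of
short range inhomogeneities of small total mass. Each inhomogeneity travels along
its own uniformly timelike world line. There may be infinitely many of them, they
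may collide or orbit one another, and their velocities need not converge. We also
show that large dispersing solutions are stable under such perturbations of the
metric. Global existence fails for a single inhomogeneity moving at the speed of
light, and it fails if the masses are small only in $\ell^p$, for any $p>1$.
\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{EQ}
\begin{cases}
\Box_g\phi=\N(\phi):=G^{\mu\nu}(t,x,\pa\phi)\pa_{\mu\nu}\phi+Q(t,x,\pa\phi),\\
\phi(0,x)=\phi_0(x),\quad \pa_t\phi(0,x)=\phi_1(x),
\end{cases}
\end{equation}
where $\Box_g$ is the wave operator of a time dependent Lorentzian metric $g$ on
$\R^{3+1}$. The unknown may be vector valued, while the coefficients
$G^{\mu\nu}=G^{\nu\mu}$ are scalar.

\bigskip

In Minkowski space, small solutions can blow up \cite{john}, but they are global
under the null condition, by the theorem of Christodoulou \cite{chr} and Klainerman
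\cite{kl}. The first extensions to curved backgrounds, such as \cite{wy}, treated
metrics that are stationary or become so. Yang \cite{yang1}, \cite{yang} removed this
restriction using the method of Dafermos--Rodnianski \cite{dr}. Inside a cylinder
$\{|x|\leq R\}$ his metrics need only be $C^1$ close to the Minkowski metric, and
they may oscillate there forever.

There is now an extensive linear and nonlinear theory on non-stationary
asymptotically flat spacetimes, see \cite{mt}, \cite{mst}, \cite{mos}, \cite{os},
\cite{dhrt}, \cite{hintz}. In all these works the medium has a rest frame: the
metric becomes flat away from one fixed time axis. The Morawetz multiplier, the
outgoing foliation and the rotations are centered on that axis. This excludes even a
single body that keeps changing its direction of travel over longer and longer
distances. On such a body each rotation costs a factor $t$.

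Results with moving or multiple centers have concerned lower order terms or the
initial data. Chen \cite{chen} proved reversed Strichartz estimates along general
timelike curves, and applied them to a potential whose trajectory is asymptotic to a
straight line. Soffer--Xiao \cite{sx} constructed multi-center multipliers for
potentials, and Anderson--Pasqualotto \cite{ap} treated data with several centers in
Minkowski space. To our knowledge, when the principal part is perturbed along general
world lines, even boundedness of the energy of linear waves was not known.

\bigskip

Our purpose is to show that no rest frame is needed. What matters is that the medium
has small total mass and moves more slowly than light.

We first describe the media. Fix $0<\a\leq\frac1{12}$ and $0\leq\kappa<1$. A
\emph{world line} is a map $\ga:\R\to\R^3$ with Lipschitz constant at most $\kappa$.
Let $\ga_\la$ be any measurable family of world lines, indexed by a probability space
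with measure $d\la$, and put $r_\la=1+|x-\ga_\la(t)|$. Let $m_0$ be the Minkowski
metric and $\pa=(\pa_t,\nabla)$. We call $g$ a \emph{moving medium} if
\[
g^{\mu\nu}=m_0^{\mu\nu}+h^{\mu\nu},\qquad h=\int h_\la\,d\la,
\]
where the $h_\la$ are smooth symmetric tensors, measurable in $\la$, with
\begin{equation}\label{HH}
|h_\la|+|\pa h_\la|\leq\delta_0\,r_\la^{-1-2\a},\qquad
|\pa^jh_\la|\leq C_j\,r_\la^{-2-2\a}\quad(j\geq1).
\end{equation}
Only $\delta_0$ has to be small. The basic example is
$h=\sum_nm_nH_n(t,x-\ga_n(t))$, where the $H_n(t,\cdot)$ are supported in a fixed
ball, all derivatives of $H_n$ and $\dot\ga_n$ are bounded uniformly in $n$, and the
total mass $\sum m_n$ is small. A continuous cloud carried by a subluminal flow is
another example.

For the nonlinearity we assume that
\[
G=G_0(p)+G_1(t,x,p),\qquad Q=Q_0(p)+Q_1(t,x,p),
\]
with smooth $G_i=O(|p|)$ and $Q_i=O(|p|^2)$, and we write $\N=\N_0+\N_1$ accordingly.
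The quadratic part
$g_i^{\mu\nu\sigma}\pa_\sigma\phi^i\pa_{\mu\nu}\phi+q_{ij}^{\mu\nu}\pa_\mu\phi^i\pa_\nu\phi^j$
of $\N_0$ satisfies the null condition:
$g_i^{\mu\nu\sigma}\xi_\mu\xi_\nu\xi_\sigma=0$ and $q_{ij}^{\mu\nu}\xi_\mu\xi_\nu=0$
for all $m_0$-null $\xi$. The part $\N_1$ is carried by the medium. It need not be
small or satisfy the null condition. We require only that, for $p$ in bounded sets,
\begin{equation}\label{HN}
|\pa_{t,x,p}^j(G_1,Q_1)|\leq C_j'\int r_\la^{-1-2\a}d\la\qquad(j\geq0).
\end{equation}

\begin{thm}\label{main}
There exist $N=N(\a)$ and $\delta_m=\delta_m(\a,\kappa)>0$ with the following
property. Let $g$ be a moving medium with $\delta_0\leq\delta_m$, and let
$\phi_0,\phi_1$ be smooth and supported in a ball of radius $R$. If
$\ep=\|\phi_0\|_{H^{N+1}}+\|\phi_1\|_{H^N}\leq\ep_0$, then \eqref{EQ} has a unique
global smooth solution. For $T\geq1$ it satisfies:
\begin{itemize}
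\item[(1)] Energy bound and local energy decay:
\[
\|\pa\phi(t)\|_{L^2}\leq C\ep,\qquad
\int_T^{2T}\!\!\iint r_\la^{-3-\a}|\pa\phi|^2\,d\la\,dx\,dt\leq C\ep^2T^{-2+\a}.
\]
\item[(2)] Pointwise decay, with the free rate $1/t$ on average:
\[
\|\pa\phi(t)\|_{L^\infty}\leq C\ep(1+t)^{-1+\a},\qquad
\int_T^{2T}\|\pa\phi(t)\|_{L^\infty}dt\leq C\ep.
\]
\item[(3)] Scattering: $\|\pa(\phi-\phi_+)(t)\|_{L^2}\to0$ as $t\to\infty$, for a
finite energy solution of $\Box\phi_+=0$.
\end{itemize}
The constants $\ep_0>0$ and $C$ depend only on $\a,\kappa,R,\N_0$ and the
$C_j,C_j'$. They do not depend on the world lines, on their number, or on the center
of the ball.
\end{thm}

\begin{remark}
Theorem \ref{main} does not contain the theorem of \cite{yang}. Around his fixed
axis, Yang allows $\pa_th$ and $\pa_rh$ to decay no faster than $h$. He also allows a
radiating component of the metric and cubic terms in $\phi$, and he uses far fewer
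derivatives. Long range tails $h_\la\sim r_\la^{-1}$ are not treated here.
\end{remark}

Alinhac \cite{al} and Yang \cite{yang} proved that large solutions with suitable
pointwise decay are stable under perturbations of the data. Our method lets us perturb
the medium as well. Let $\Ga$ range over
\[
\Om_{ij}=x_i\pa_j-x_j\pa_i,\qquad t\pa_i+x_i\pa_t,\qquad t\pa_t+x\cdot\nabla.
\]
We write $\pa^{\leq k}f$ for the array of spacetime derivatives of order at most $k$,
and we set $D_kf=\pa\pa^{\leq k}f$ and $\Ga^{\leq1}f=(f,\Ga f)$.

\begin{thm}\label{large}
Let $\Phi$ be a global smooth solution of $\Box\Phi=\N_0(\Phi)$ with data supported
in $\{|x|\leq R\}$. Assume that $m_0^{\mu\nu}-G_0^{\mu\nu}(\pa\Phi)$ has negative
$00$ component and positive definite spatial part, and that
\begin{equation}\label{HPhi}
\|D_j\Ga^{\leq1}\Phi(t)\|_{L^2}=O\big((1+t)^{1/100}\big)\quad\text{for every }j.
\end{equation}
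Then there is $\ep_0>0$ with the following property. Let $g$ be a moving medium with
$\delta_0,C_1,\dots,C_{N+4}\leq\ep_0$. Let the data be smooth, supported in
$\{|x|\leq R\}$, and within $\ep_0$ of those of $\Phi$ in $H^{N+2}\times H^{N+1}$.
Then the solution of $\Box_g\phi=\N_0(\phi)$ is global, and it satisfies (1)--(3)
with $\ep=1$ and $C$ depending on $\Phi$.
\end{thm}

Condition \eqref{HPhi} involves one weighted vector field and no pointwise bound.
Our last result shows that the hypotheses on speed and mass are both needed.

\begin{thm}\label{sharp}
For every large $s_0$ there is a smooth metric on $\{t\geq0\}$ such that
$h=g^{-1}-m_0^{-1}$ is supported in $\{|x-te_1|\leq1\}$ and satisfies
\[
|\pa^jh|\leq c_j\frac{\log(t+s_0)}{t+s_0}\qquad(j\geq0,\ c_j\text{ independent of }s_0),
\]
and such that the solution of $\Box_g\phi=g^{\mu\nu}\pa_\mu\phi\pa_\nu\phi$ blows up
in finite time for a family of data supported in the unit ball and tending to zero in
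$C^\infty$.
\end{thm}

This $h$ satisfies \eqref{HH}, with arbitrarily small constants, for one body of
speed $1$. A partition of unity in $x_1$ also writes it as a sum of bodies at rest at
the points $ne_1$, with masses $m_n=\log(n+s_0)/(n+s_0)$. For any fixed $p>1$ these
masses are arbitrarily small in $\ell^p$.

\bigskip

The proof of Theorem \ref{main} has two main parts. The first is an integrated local
energy estimate along arbitrary world lines, with no loss of derivatives. We localize
the direction of propagation to a narrow cone, and use a multiplier that is a
function of the distance to a plane moving with the body. The acceleration of the
body never appears. The idea comes from directional local smoothing for Schr\"odinger
equations \cite{kpv}. Low frequencies are handled by Huygens' principle, as in
\cite{kss}.

The second part converts this estimate into decay. A wave of size $1/t$ can pay for
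exactly one weighted vector field on a distant body, so we commute only once. Even
then the resulting inequality loses derivatives and gains nothing in time. We
therefore cut each body at distance $t^b$ from its world line, with $b$ small. The
far part gains a power of $t$. The near part has almost finite volume, and we treat
it as a sum of point sources, each with its own centered vector fields. Commuting the
resulting integral equation with multiplication by $t$ gives the decay. This loses a
fixed number of derivatives, which the null condition recovers by interpolation.

\bigskip

Section 2 fixes notation and treats the flat case. Section 3 proves the weighted
estimates and Section 4 the linear decay. The nonlinearity is estimated in Section 5.
Theorems \ref{main} and \ref{large} are proved in Section 6, and Theorem \ref{sharp}
in Section 7.

\section{Preliminaries and Energy Method}

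We write $\Box=-\pa_t^2+\Delta$, $r=|x|$, $\langle s\rangle=(1+s^2)^{1/2}$ and
$L^2(I)=L^2(I\times\R^3)$. Norms of arrays are $\ell^2$ sums. In Lemma \ref{free} and
Proposition \ref{ILE}, implicit constants depend only on $\a$ and $\kappa$. Elsewhere
they may also depend on the order of differentiation and on the quantities listed in
Theorem \ref{main}. They never depend on the world lines or the time interval.

For $1\leq j\leq3$ let $w_j=\int r_\la^{-j-\a}d\la$. Then $w_3\leq w_2\leq w_1\leq1$,
and
\begin{equation}\label{w}
w_2^2\leq w_1w_3,\quad w_{1+\a}\leq w_1^{1-\a/2}w_3^{\a/2},\quad
\int w_3\,dx\les1,\quad w_j(z)\les\langle z-z'\rangle^4w_j(z')
\end{equation}
for $z,z'\in\R^{3+1}$. The first two bounds are H\"older's inequality. For a time
interval $I$ define
\begin{align*}
\|u\|_{X(I)}&=\sup_I\|\pa u(t)\|_{L^2}+\|w_1^{1/2}\pa u\|_{L^2(I)},\\
\|F\|_{Y(I)}&=\inf_{F=F'+F''}\big(\|F'\|_{L^1(I;L^2)}+\|w_1^{-1/2}F''\|_{L^2(I)}\big).
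\end{align*}
Put $\|u\|_{X_k}=\|\pa^{\leq k}u\|_X$ and $\|u\|_{X^1_k}=\|\Ga^{\leq1}u\|_{X_k}$, and
define $Y_k$, $Y^1_k$ in the same way. If $W=w_1+\varpi(t)$ with $\varpi\geq0$ and
$\int_I\varpi\leq2$, then
\begin{equation}\label{W}
\|W^{1/2}\pa u\|_{L^2(I)}\les\|u\|_{X(I)},\qquad \|F\|_{Y(I)}\les\|W^{-1/2}F\|_{L^2(I)}.
\end{equation}
For the second bound take $F'=\varpi F/W$.

We have $\Box_g=\Box+V$ with $V=h^{\mu\nu}\pa_{\mu\nu}+B^\mu\pa_\mu$. Here
$B=\int B_\la d\la$ and
$B_\la^\mu=\pa_\nu h_\la^{\mu\nu}-\frac12g^{\mu\nu}g_{\rho\sigma}\pa_\nu h_\la^{\rho\sigma}$,
so that
\begin{equation}\label{B}
|B_\la|\leq C\delta_0r_\la^{-1-2\a}\quad(C\text{ absolute}),\qquad
|\pa^jB_\la|\les r_\la^{-2-2\a}\quad(j\geq0).
\end{equation}

Perturbations of $\Box$ enter the multiplier estimates through the identity
\begin{equation}\label{id}
\begin{split}
mH^{\mu\nu}v_{\mu\nu}v_\sigma={}&\pa_\mu(mH^{\mu\nu}v_\nu v_\sigma)
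-\tfrac12\pa_\sigma(mH^{\mu\nu}v_\mu v_\nu)\\
&-\pa_\mu(mH^{\mu\nu})v_\nu v_\sigma+\tfrac12\pa_\sigma(mH^{\mu\nu})v_\mu v_\nu ,
\end{split}
\end{equation}
where $H$ is symmetric, $m$ is Lipschitz and $v_\mu=\pa_\mu v$. We also use Alinhac's
ghost weight \cite{al2}. Let $\bar\pa_i=\pa_i+\frac{x_i}r\pa_t$. Fix a smooth
nonincreasing $\mathfrak m:\R\to[1,2]$, with $\mathfrak m'\leq-\frac14$ on $[-1,1]$
and $\mathfrak m'=0$ outside $[-2,2]$. For $m=\mathfrak m((t-r)/a)$, integration by
parts gives
\begin{equation}\label{ghost}
\frac12\frac d{dt}\int m|\pa v|^2dx+\frac1{2a}\int|\mathfrak m'||\bar\pa v|^2dx
=-\int mv_t\Box v\,dx.
\end{equation}

We recall some standard facts \cite{kl}, \cite[Chapter 6]{hor}. The commutator
$[\Box,\Ga]$ is $0$ or $2\Box$, and $[\pa,\Ga]$ is a constant vector field. In the
cone $\mathcal C=\{t\geq1,\ r\leq2t\}$,
\begin{equation}\label{vf}
|\Ga f|\les t|\pa f|,\qquad t|\bar\pa f|+|t-r||\pa f|\les|\Ga f|.
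\end{equation}
Applying $\pa$ or $\Ga$ to a null form gives a sum of null forms, in each of which at
most one argument has been differentiated. Null forms satisfy
\begin{equation}\label{null}
\begin{split}
|q^{\mu\nu}f_\mu v_\nu|&\les|\bar\pa f||\pa v|+|\pa f||\bar\pa v|,\\
|g^{\mu\nu\sigma}f_\sigma v_{\mu\nu}|&\les|\bar\pa f||\pa^2v|+|\pa f||\bar\pa\pa v|,\\
|g^{\mu\nu\sigma}f_\sigma v_\mu v_\nu|&\les|\bar\pa f||\pa v|^2+|\pa f||\bar\pa v||\pa v|.
\end{split}
\end{equation}

A \emph{free wave} is a smooth solution of $\Box v=0$ with compactly supported data.
In the next lemma and in Section 3.1, functions are smooth and rapidly decreasing
in $x$.

\begin{lem}\label{free}
For $I=[t_0,t_1]$ we have $\|u\|_{X(I)}\les\|\pa u(t_0)\|_{L^2}+\|\Box u\|_{Y(I)}$.
\end{lem}
\begin{proof}
Let $\T=\{|x-\ga(t)|\leq\rho\}$ for a world line $\ga$, and let $F$ be real and
supported in $\T$. Then
\[
\Big\|\int e^{\pm is|D|}F(s)ds\Big\|_{L^2}^2
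=\iint\big\langle\cos((t-s)|D|)F(s),F(t)\big\rangle\,ds\,dt\les\rho\|F\|^2_{L^2},
\]
because by Huygens' principle the integrand vanishes for $|t-s|>2\rho/(1-\kappa)$.
Write $\Box^{-1}$ for the forward solution operator. The last estimate, its dual and
Duhamel's formula give
\begin{equation}\label{tube}
\|\pa\Box^{-1}F\|_{L^\infty L^2}\les\rho^{1/2}\|F\|_{L^2},\qquad
\|\pa u\|_{L^2(\T)}\les\rho^{1/2}\big(\|\pa u(t_0)\|_{L^2}+\|\Box u\|_{L^1L^2}\big).
\end{equation}

Now let $F$ be supported in a second tube $\T'$, of radius $\rho'$ around $\ga'$. We
claim that
\begin{equation}\label{twotube}
\|\pa\Box^{-1}F\|_{L^2(\T)}\les(\rho\rho')^{1/2}\|F\|_{L^2}.
\end{equation}
Put $L=\max(\rho,\rho')$ and $J_n=[nL,(n+1)L)$. The function
$\tau(t,s)=t-s-|\ga(t)-\ga'(s)|$ increases in $t$ and decreases in $s$, at rates
between $1-\kappa$ and $2$. By Huygens' principle, $1_{J_m}F$ contributes on
$\T\cap\{t\in J_n\}$ only if $|\tau(nL,mL)|\leq6L$. So each $m$ is paired with $O(1)$
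values of $n$, and conversely, and it suffices to treat one pair. If $L=\rho$, we use
the first bound in \eqref{tube} and integrate over $J_n$. If $L=\rho'$, we use the
second bound and $\|1_{J_m}F\|_{L^1L^2}\leq L^{1/2}\|1_{J_m}F\|_{L^2}$. This proves
\eqref{twotube}.

Summing \eqref{tube} and \eqref{twotube} over dyadic $\rho,\rho'\geq1$ proves the
lemma with $w_1$ replaced by $r_\la^{-1-\a}$ in $X$ and by $r_{\la'}^{-1-\a}$ in $Y$,
uniformly in $\la,\la'$. Finally write $F''=\int F_{\la'}d\la'$ with
$F_{\la'}=r_{\la'}^{-1-\a}F''/w_1$. By Cauchy--Schwarz,
$\int\|r_{\la'}^{(1+\a)/2}F_{\la'}\|_{L^2}d\la'\leq\|w_1^{-1/2}F''\|_{L^2}$. We
integrate in $\la'$, then square and integrate in $\la$.
\end{proof}

\section{Weighted Energy Estimates}

\subsection{Integrated local energy along world lines}

\begin{prop}\label{ILE}
There is $\delta_*=\delta_*(\a,\kappa)>0$ with the following property. Let
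$I=[t_0,t_1]$ and $P=\Box+H^{\mu\nu}\pa_{\mu\nu}+B^\mu\pa_\mu$, where
\[
|H|\leq\delta_*,\qquad|H|+|\pa H|+|B|\leq\delta_*(w_1+\varpi(t)),\qquad
\varpi\geq0,\quad\int_I\varpi\leq1.
\]
Then $\|u\|_{X(I)}\les\|\pa u(t_0)\|_{L^2}+\|Pu\|_{Y(I)}$.
\end{prop}
\begin{proof}
Choose a nearly optimal decomposition $Pu=F'+F''$. If $F'\neq0$, add
$\|F'(t)\|_{L^2}/\|F'\|_{L^1L^2}$ to $\varpi$. With $W=w_1+\varpi$ we then have
$\|W^{-1/2}Pu\|_{L^2}\les\|Pu\|_Y$. So it suffices to bound $U=\|u\|_X$ by
\[
A=\|\pa u(t_0)\|_{L^2}+\|W^{-1/2}Pu\|_{L^2}.
\]
By \eqref{W}, dropping $B$ changes $A$ by $O(\delta_*U)$. After dividing by
$1-H^{00}$ we may thus assume that $B=0$ and $H^{00}=0$. Then $(P-\Box)u$ is a sum of
terms of the form $H\pa_j\pa_\mu u$ with $j\geq1$. Multiplying by $u_t$ and using
\eqref{id} gives
\begin{equation}\label{en}
\sup_I\|\pa u(t)\|_{L^2}^2\les A^2+AU+\delta_*U^2.
\end{equation}

\emph{Fourier multipliers.} Let $\Pi=\Pi(D_x)$ have a symbol in $S^0$. At each time,
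\begin{equation}\label{mult}
\|W^{\pm1/2}\Pi f\|_{L^2}\les\|W^{\pm1/2}f\|_{L^2},\qquad
\|W^{-1/2}[\Pi,H]\pa_jf\|_{L^2}\les\delta_*\|W^{1/2}f\|_{L^2}.
\end{equation}
To see this, write $[\Pi,H]\pa_j=[\Pi\pa_j,H]-\Pi(\pa_jH)$ and cut $\R^3$ into unit
cubes. Away from the diagonal the kernels of $\Pi$ and $\Pi\pa_j$ decrease rapidly,
while $W(t,x)\les\langle x-y\rangle^4W(t,y)$. So Schur's test handles the pairs of
cubes that do not touch. On touching cubes $W$ is essentially constant, and we may
replace $H$ by a localized function with Lipschitz norm $O(\delta_*W)$. We then apply
the Coifman--Meyer theorem \cite{cm}: the commutator of an operator in $OPS^1_{1,0}$
with a Lipschitz function is bounded on $L^2$, with norm at most a constant times the
Lipschitz norm.

Let $\vartheta>0$ be small, depending on $\kappa$. Take a finite partition of unity
$1=\Pi_0+\sum_\theta\Pi_\theta$ with real even symbols in $S^0$. Here $\Pi_0$ is
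supported in $\{|\xi|\leq4\}$, and each $\Pi_\theta$, for a unit vector $\theta$, is
supported in $\{|\xi|\geq2,\ |\xi\times\theta|\leq\vartheta|\xi\cdot\theta|\}$.

\emph{Low frequencies.} We have
$\Pi_0(H\pa_j\pa_\mu u)=\pa_j\Pi_0(H\pa_\mu u)-\Pi_0(\pa_jH\,\pa_\mu u)$, and the
symbol of $\pa_j\Pi_0$ is in $S^0$. So $\|W^{-1/2}\Box\Pi_0u\|_{L^2}\les A+\delta_*U$
by \eqref{mult}, and Lemma \ref{free} gives
\begin{equation}\label{low}
\|\Pi_0u\|_X\les A+\delta_*U.
\end{equation}

\emph{High frequencies.} Rotate so that $\theta=e_1$, and let $v=\Pi_\theta u$. By
\eqref{mult},
\begin{equation}\label{Pv}
\|W^{-1/2}Pv\|_{L^2}\les A+\delta_*U,\qquad\|W^{1/2}\pa v\|_{L^2}\les U.
\end{equation}
Fix $\la$ and let $y(t)$ be the first component of $\ga_\la(t)$. Let
$m=\Psi(x_1-y(t))$, where $\Psi(s)=\int_0^s\langle s'\rangle^{-1-\a}ds'$ is bounded.
Integration by parts gives
\begin{equation}\label{slab}
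\frac12\int\Psi'\big(v_t^2+v_1^2+2\dot y\,v_tv_1-v_2^2-v_3^2\big)dx
=-\frac d{dt}\int mv_tv_1dx-\int mv_1\Box v\,dx.
\end{equation}
For $j=2,3$ we have $v_j=k_j(D)v_1$, where $k_j$ is $\xi_j/\xi_1$ smoothly cut off to
the set $\{|\xi_1|\geq\frac12,\ |(\xi_2,\xi_3)|\leq2\vartheta|\xi_1|\}$. Thus
$|k_j|+|\pa_{\xi_1}k_j|\leq C\vartheta$ with an absolute constant. By Plancherel's
theorem, $k_j(D)$ has norm $O(\vartheta)$ on $L^2(\langle x_1-y\rangle^{2s}dx)$ for
$s=0,1$. By duality and interpolation the same holds for $|s|\leq1$. Hence
\[
\int\Psi'(v_2^2+v_3^2)dx\leq C\vartheta^2\int\Psi'v_1^2dx.
\]
Since $|\dot y|\leq\kappa$, for small $\vartheta$ the left side of \eqref{slab} is at
least $\frac{1-\kappa}8\int\Psi'|\pa v|^2dx$.

We now replace $\Box$ by $P$ using \eqref{id}. We have
$|\pa(mH)|\les\delta_*(W+\Psi')$, and the term with $\Psi'$ is absorbed on the left.
Since $r_\la^{-1-\a}\leq\Psi'$, it follows from \eqref{en} and \eqref{Pv} that
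\[
\int_I\int r_\la^{-1-\a}|\pa v|^2dx\,dt\les A^2+AU+\delta_*U^2.
\]
Integrate in $\la$, sum over $\theta$, and add \eqref{en} and \eqref{low}. The result
is $U^2\les A^2+AU+\delta_*U^2$, which proves the proposition for small $\delta_*$.
\end{proof}

\begin{cor}\label{ILEk}
Let $P=\Box+H^{\mu\nu}\pa_{\mu\nu}+B^\mu\pa_\mu$, where
$|H|+|\pa H|+|B|\leq C\delta_0w_1$ with $C$ absolute, and $|\pa^j(H,B)|\les w_1$ for
all $j$. Let $G$ satisfy $|G|\leq\delta_*/2$ and
$\int_I\||G|+|\pa G|\|_{L^\infty}dt\leq\delta_*$. If $\delta_0$ is small, depending
only on $\a,\kappa,k$, then
\[
\|u\|_{X_k(I)}\les\|D_ku(t_0)\|_{L^2}
+\sum_{|\beta|\leq k}\|\pa^\beta Pu-G^{\mu\nu}\pa_{\mu\nu}\pa^\beta u\|_{Y(I)}.
\]
\end{cor}
\begin{proof}
Apply Proposition \ref{ILE} to $P-G^{\mu\nu}\pa_{\mu\nu}$ and $\pa^\beta u$. For
$|\beta|=j\geq1$,
\[
|[P,\pa^\beta]u|\leq C(j)\delta_0w_1|D_ju|+C'w_1|D_{j-1}u|,
\]
where $C(j)$ depends only on $j$. The first term is absorbed, and the second is
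controlled by induction on $j$.
\end{proof}

Until Section 5 we use the corollary only with $G=0$.

\subsection{Estimates with one weighted vector field}

Fix the exponents
\[
\eta=\a/8,\qquad b=\eta/13,\qquad c=b\a/2,
\]
and a final time $T_*<\infty$. A function is \emph{admissible} if it is smooth on
$\{t\leq T_*\}$ and supported in $\mathcal C$. From now on $1\leq T\leq T_*$, and
\[
I_T=[T/2,T],\qquad\ell_T=\log(2+T),\qquad
\|F\|_{Z_k}=\sup_{1\leq T\leq T_*}T^c\|F\|_{Y^1_k(I_T)}.
\]
Summing over dyadic intervals gives $\|F\|_{Y_k^1[1,T]}\les\|F\|_{Z_k}$.

The first estimate below is the reversed Strichartz estimate of \cite{chen}. The
second says that one angular derivative gives decay $1/r$ along any world line, up to
a logarithm.

\begin{lem}\label{curve}
Let $v$ be a free wave and $\ga$ a world line. Then
\begin{align*}
\int|v(t,\ga(t))|^2dt&\les\|\pa v(0)\|_{L^2}^2,\\
\int_{|\ga(t)|\leq2T}|\ga(t)|^2|\pa v(t,\ga(t))|^2dt&\les\ell_T\|\pa(v,\nabla v,\Om v)(0)\|_{L^2}^2.
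\end{align*}
\end{lem}
\begin{proof}
Fourier inversion in polar coordinates gives the plane wave representation \cite{lp}
\[
v(t,x)=\int_{S^2}U(t-x\cdot\theta,\theta)d\theta,\qquad
\|U\|_{L^2(\R\times S^2)}=\mathrm{const}\,\|\pa v(0)\|_{L^2}.
\]
The waves $\pa_tv$ and $\Om v$ correspond to $\pa_sU$ and to the angular derivatives
of $U(s,\theta)$. The map $t\mapsto t-\ga(t)\cdot\theta$ has derivative at least
$1-\kappa$, and the first estimate follows.

Next, $\pa_\mu v=\int\pa_s\tilde U(t-x\cdot\theta,\theta)d\theta$, where $\tilde U$
is $U$ or $-\theta_jU$. Fix $x$ with $0<r\leq2T$. On the sphere use
$\nu=\theta\cdot x/r$ and the azimuth $\varphi$, so that $d\theta=d\nu\,d\varphi$ and
$|\pa_\nu\tilde U|\leq(1-\nu^2)^{-1/2}|\nabla_\theta\tilde U|$. Let
$\nu_0=1-(2T)^{-2}$. The caps $|\nu|\geq\nu_0$ have area $O(T^{-2})$, and on them we
use Cauchy--Schwarz. On $|\nu|\leq\nu_0$ we use
\[
r\pa_s\tilde U=\pa_\nu\tilde U-\frac d{d\nu}\big[\tilde U(t-r\nu,\theta)\big],\qquad
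\int_{-\nu_0}^{\nu_0}\frac{d\nu}{1-\nu^2}\les\ell_T.
\]
The boundary terms are the integrals of $\tilde U(t\mp r\nu_0,\cdot)$ over the
circles $\nu=\pm\nu_0$. We compare each with its average over $|\nu|\leq\nu_0$,
keeping $s$ fixed, and use the same logarithmic integral. Altogether
\[
r^2|\pa v|^2\les\ell_T\int_{S^2}|(\pa_s,\nabla_\theta)\tilde U|^2(t-x\cdot\theta,\theta)d\theta
+\ell_T\sum_\pm\|\tilde U(t\pm r\nu_0,\cdot)\|^2_{H^1(S^2)}.
\]
Put $x=\ga(t)$ and integrate in $t$. The maps $t\mapsto t\pm\nu_0|\ga(t)|$ also have
derivative at least $1-\kappa$, so the second estimate follows.
\end{proof}

We transfer such estimates to inhomogeneous equations by a Rademacher--Menshov
argument, familiar from the theory of $V^2$ spaces \cite{hhk}.

\begin{lem}\label{transfer}
Let $E$ be an array of operators chosen from $1,\pa_i,\Om_{ij}$ and containing $1$.
Let $p\in\{2,4\}$, and let $|\cdot|_t$ be a seminorm on Cauchy data at time $t$.
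Suppose that all free waves satisfy
\[
T^{-1}\sup_{1\leq t\leq T}|v|_t+\big\||v|_t\big\|_{L^p[1,T]}\leq A\|\pa Ev(0)\|_{L^2}.
\]
Then $\||u|_t\|_{L^p[1,T]}\les A\ell_T\|E\Box u\|_{Y[1,T]}$ for all admissible $u$.
\end{lem}
\begin{proof}
Let $u^s$ be the free wave with the same data as $u$ at time $s$, so that $u^1=0$.
For $J=[s,s']$ put $y_J=\|E\Box u\|_{Y(J)}$. Lemma \ref{free} gives
$\|\pa E(u^{s'}-u^s)\|_{L^2}\les y_J$. For disjoint intervals $J$, the definition of
$Y$ gives $\sum y_J^2\les y_{[1,T]}^2$.

Cut $[1,T]$ into $2^n$ equal intervals, and let $s_n(t)$ be the left endpoint of the
one containing $t$. On each interval of level $n+1$, the difference
$u^{s_{n+1}(t)}-u^{s_n(t)}$ is a fixed free wave, and these waves are increments over
disjoint intervals. As $\ell^2\subset\ell^p$, each level contributes
$O(Ay_{[1,T]})$. We stop at a level $n\les\ell_T$ at which the intervals have length
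at most $T^{-4}$. On such an interval $J$ we have $|u^t-u^{s_n(t)}|_t\les ATy_J$, and
the $L^p(J)$ norm of this is $O(Ay_J)$. Summing over $J$ and over the levels
completes the proof.
\end{proof}

We also need a Sobolev inequality. For admissible $f$ and $0<\vartheta<1$,
\begin{equation}\label{sob}
t\|\pa f(t)\|_{L^\infty}\les_\vartheta E_1^{1-\vartheta}(E_1+E_2)^\vartheta,\quad
E_1=\|D_1\Ga^{\leq1}f(t)\|_{L^2},\quad E_2=\|D_1\Om\Om f(t)\|_{L^2}.
\end{equation}
For $r\leq t/2$ this follows from \eqref{vf} and
$\|\Ga f\|_{L^\infty}\les\|\nabla\Ga f\|_{H^1}$. For $r\geq t/2$ we apply
$r\|\psi(r\,\cdot)\|_{L^2(S^2)}\les\|\psi\|_{H^1(\R^3)}$ to $\psi=\Om^{\leq2}\pa f$,
and use $H^{1+\vartheta}(S^2)\subset L^\infty$.

\begin{prop}\label{flat}
Let $u$ be admissible, $I=[1,T]$ and $a\geq1$. Then
\begin{align}
\|u\|_{X^1_k(I)}&\les\|\Box u\|_{Y^1_k(I)},\label{fa}\\
\|tw_3^{1/2}D_ku\|_{L^2(I)}&\les\ell_T^2\|\Box u\|_{Y^1_{k+1}(I)},\label{fb}\\
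\|u\|_{L^4(I;L^\infty)}+a^{-1/2}\|1_{|t-r|\leq a}\bar\pa u\|_{L^2(I)}
&\les\ell_T\|\Box u\|_{Y_1(I)},\label{fc}\\
t\|D_ku(t)\|_{L^\infty}&\les\|\Box u\|_{Z_{k+2}}.\label{fd}
\end{align}
\end{prop}
\begin{proof}
By commutation we may take $k=0$. Estimate \eqref{fa} follows from Lemma \ref{free}.

For \eqref{fb}, apply Lemma \ref{curve} to the world lines $\ga_\la+y$, $y\in\R^3$,
and integrate against $(1+|y|)^{-3-\a}dy\,d\la$. This bounds $w_3^{1/2}v$ and
$1_{r\leq2T}\,rw_3^{1/2}\pa v$ in $L^2(I)$ for free waves. The fixed time bounds in
Lemma \ref{transfer} hold by Hardy's inequality for the first quantity and trivially
for the second. We transfer the first estimate to $\Ga u$ and the second to $u$. By
\eqref{vf}, $t|\pa u|\les|\Ga u|+r|\pa u|$, and \eqref{fb} follows.

Free waves satisfy the Strichartz estimate $\|v\|_{L^4L^{12}}\les\|\pa v(0)\|_{L^2}$
\cite{kt}, and $W^{1,12}\subset L^\infty$. By \eqref{ghost} they also satisfy
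$\|1_{|t-r|\leq a}\bar\pa v\|_{L^2}\les a^{1/2}\|\pa v(0)\|_{L^2}$. So \eqref{fc}
follows from Lemma \ref{transfer} with $E=(1,\nabla)$.

For \eqref{fd}, write $\Box u=\sum F_j$ using a smooth partition of unity to the sets
$t\sim2^j$. The $\Ga$ derivatives of the cutoffs are bounded in $C^\infty$ on
$\mathcal C$. For $f=\Box^{-1}F_j$, Lemma \ref{free} gives
$E_1\les2^{-cj}\|\Box u\|_{Z_1}$. Since $r\les2^j$ on the support of $F_j$, it also
gives $E_2\les2^{(1-c)j}\|\Box u\|_{Z_2}$. Apply \eqref{sob} with $\vartheta=c/2$ and
sum over $j$.
\end{proof}

\section{Integrated Local Energy Decay}

We now show that linear waves in a moving medium decay at almost the free rate.

\begin{prop}\label{decay}
There is an integer $K=K(\a)$ such that the following holds for every $k$, provided
$\delta_0$ is small depending on $\a,\kappa,k$. If $u$ is admissible and
$\|\Box_gu\|_{Z_{k+K}}\leq M$, then
\begin{align}
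\|u\|_{X_k[1,T]}+\int_{I_T}\|D_ku\|_{L^\infty}dt&\les M,\label{d1}\\
\|\Box u\|_{Y^1_k[1,T]}+\|tw_3^{1/2}D_ku\|_{L^2[1,T]}
+\sup_{t\leq T}t\|D_ku(t)\|_{L^\infty}&\les MT^\eta.\label{d2}
\end{align}
\end{prop}

In this section $K$ denotes an integer depending only on $\a$, which is increased
finitely many times. When a source $F$ is given, $A_k\preceq A'$ means that
$A_k\les A'\|F\|_{Z_{k+K}}$ for every $k$ and $T$.

Let $\tilde\ga_\la$ be $\ga_\la$ mollified at unit scale. Let $\chi_0$ be a smooth
cutoff that equals $1$ on the unit ball and vanishes outside the ball of radius $2$,
and set
\[
\chi_\la=\chi_0\big((x-\tilde\ga_\la(t))/\langle t\rangle^b\big).
\]
Then $r_\la\les\langle t\rangle^b$ on the support of $\chi_\la$, and
$r_\la\geq\langle t\rangle^b$ on the support of $1-\chi_\la$. Also
$|\pa^j\chi_\la|\les r_\la^{-1}$ for $j\geq1$. We split $V=V_{\rm n}+V_{\rm f}$, where
the near part $V_{\rm n}$ has coefficients
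$(h_{\rm n},B_{\rm n})=\int\chi_\la(h_\la,B_\la)d\la$. By \eqref{HH} and \eqref{B},
for all $j\geq0$,
\begin{equation}\label{split}
|\pa^j(h_{\rm n},B_{\rm n})|\les\langle t\rangle^{2b}w_3,\quad
|\pa^jh_{\rm f}|\les\langle t\rangle^{-2c}w_1,\quad
|\pa^j(\pa h_{\rm f},B_{\rm f})|\les\langle t\rangle^{-2c}w_2.
\end{equation}
Corollary \ref{ILEk} applies both to $\Box_g$ and to $P_{\rm f}=\Box+V_{\rm f}$. Their
propagation speeds are at most $2$, so the forward solution operator $P_{\rm f}^{-1}$
preserves admissibility.

On $\mathcal C$ we have $|\pa^{\leq k}[V,\Ga]u|\les(w_1+tw_2)|D_{k+1}u|$. Since
$w_2^2\leq w_1w_3$, on any time interval
\begin{equation}\label{comm}
\|Vu\|_{Y_k}\les\|u\|_{X_{k+1}},\qquad
\|[V,\Ga]u\|_{Y_k}\les\|u\|_{X_{k+1}}+\|tw_3^{1/2}D_{k+1}u\|_{L^2}.
\end{equation}
On $I_T$ the same bounds hold for $V_{\rm f}$ with an additional factor $T^{-2c}$.

\begin{lem}\label{far}
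Let $F$ be admissible and $v=P_{\rm f}^{-1}F$. Then
\begin{equation}\label{far1}
\|tw_3^{1/2}D_kv\|_{L^2[1,T]}\preceq\ell_T^2,\qquad t\|D_kv(t)\|_{L^\infty}\preceq1.
\end{equation}
If $F$ is also supported in $(n,y)+[-1,1]^4$, where $n\geq1$ and $y\in\R^3$, then
\begin{equation}\label{far2}
\ell_T^{-2}\|\langle t-n\rangle w_3^{1/2}D_kv\|_{L^2[1,T]}
+\sup_{t\leq T}\langle t-n\rangle\|D_kv(t)\|_{L^\infty}\les\|F\|_{H^{k+K}(t\leq T)}.
\end{equation}
\end{lem}
\begin{proof}
By Corollary \ref{ILEk}, $\|v\|_{X_k[1,T]}\preceq1$, and hence
$\|\Box v\|_{Y_k[1,T]}\preceq1$. The coefficients of $\Ga$ are $O(t)$ on
$\mathcal C$, so
\begin{equation}\label{it}
\|\Box v\|_{Y^1_k[1,T]}\preceq T^s
\end{equation}
holds with $s=1$. By \eqref{comm}, \eqref{fa} and \eqref{fb},
\[
\|V_{\rm f}v\|_{Y_k^1(I_T)}\les T^{-2c}\ell_T^2\|\Box v\|_{Y^1_{k+2}[1,T]}.
\]
We sum this over dyadic intervals and use $\Box v=F-V_{\rm f}v$. This replaces $s$ in
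\eqref{it} by $\max(s-c,0)$, at the cost of two derivatives. After $\lceil1/c\rceil$
steps we reach $s=0$, and one more step gives $\|\Box v\|_{Z_k}\preceq1$. Now
\eqref{far1} follows from \eqref{fb} and \eqref{fd}.

For \eqref{far2}, take $T_*=T$ and move the origin to $(n-2,y)$. In the new
coordinates $F$ is supported in $\mathcal C\cap\{t'\leq3\}$, so its $Z_k$ norm is
bounded by its $H^{k+1}$ norm. Translates of world lines are world lines, and
$\langle t\rangle^{-2c}\les(t')^{-2c}$ for $t'\geq1$. So the proof of \eqref{far1}
applies with the same constants.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
Let $F=\Box_gu$. Corollary \ref{ILEk} gives $\|u\|_{X_k[1,T]}\preceq1$. Put
$f=V_{\rm n}u$ and $\K=V_{\rm n}P_{\rm f}^{-1}$. Then $u=P_{\rm f}^{-1}(F-f)$, so
$(1+\K)f=\K F$. Commuting with multiplication by $t$, we find
\begin{equation}\label{inteq}
(1+\K)(tf)=t\K F+[\K,t]f.
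\end{equation}
We work with the norms $\|\psi\|_{k,T}=\|w_3^{-1/2}\pa^{\leq k}\psi\|_{L^2[1,T]}$.
They dominate the $Y_k[1,T]$ norms, and by \eqref{split}
\begin{equation}\label{Vn}
\|V_{\rm n}v\|_{k,T}\les T^{2b}\|w_3^{1/2}D_{k+1}v\|_{L^2[1,T]}.
\end{equation}
In particular $\|f\|_{k,T}\preceq T^{2b}$, and
$\|t\K F\|_{k,T}\preceq T^{2b}\ell_T^2$ by \eqref{far1}.

\emph{Step 1: inverting $1+\K$.} Let $\psi$ be admissible and $v=P_{\rm f}^{-1}\psi$.
Then $\Box_gv=(1+\K)\psi$ and $\psi=\Box_gv-V_{\rm n}v$. So \eqref{Vn} and Corollary
\ref{ILEk} give
\begin{equation}\label{inv}
\|\psi\|_{k,T}\les T^{2b}\|(1+\K)\psi\|_{k+1,T}.
\end{equation}

\emph{Step 2: the commutator.} Write $f=\sum f_z$, using a smooth partition of unity
subordinate to the cubes $z+(-1,1)^4$, $z=(n,y)\in\mathbb Z\times\mathbb Z^3$. Only
$1\leq n\leq T+1$ is relevant. Let
\[
d_{k,n}=\sum_y\|f_{(n,y)}\|_{H^k(t\leq T)}.
\]
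By \eqref{w}, $\sum_yw_3(n,y)\les1$. Cauchy--Schwarz in $y$ therefore gives
\begin{equation}\label{dn}
\sum_nd_{k,n}^2\les\|f\|_{k,T}^2,\qquad\sum_nn^2d_{k,n}^2\les\|tf\|_{k,T}^2 .
\end{equation}
Cauchy--Schwarz in $n$ then gives
\[
\sum_nd_{k,n}\les\ell_T\Big(\sum_nnd_{k,n}^2\Big)^{1/2}
\les\ell_T\|f\|_{k,T}^{1/2}\|tf\|_{k,T}^{1/2}.
\]
Now $[\K,t]f_z=\K((t-n)f_z)-(t-n)\K f_z$. We estimate both terms by \eqref{Vn} and
\eqref{far2}, and sum over $z$:
\[
\|[\K,t]f\|_{k,T}\les T^{2b}\ell_T^3\|f\|_{k+K,T}^{1/2}\|tf\|_{k+K,T}^{1/2}.
\]
Insert this in \eqref{inteq} and use \eqref{inv}. We conclude that, for $s\geq0$,
\[
\|tf\|_{k,T}\preceq T^s\quad\text{implies}\quad\|tf\|_{k,T}\preceq T^{6b+s/2}.
\]
The hypothesis holds with $s=2$, and the iterates of $s\mapsto6b+s/2$ converge to
$12b<\eta$. So after finitely many steps
\begin{equation}\label{tf}
\|tf\|_{k,T}\preceq T^\eta .
\end{equation}

\emph{Step 3: pointwise decay.} Apply \eqref{dn} and \eqref{tf} on $[1,\min(T,3L)]$,
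for $L\geq1$. This gives
\begin{equation}\label{dn2}
\Big(\sum_{L\leq n\leq2L}d_{k,n}^2\Big)^{1/2}\preceq L^{-1+\eta},
\qquad\text{and hence}\qquad\sum_n\ell_nd_{k,n}\preceq1.
\end{equation}
By Lemma \ref{far}, for $t\leq T$,
\[
\|D_ku(t)\|_{L^\infty}\les t^{-1}\|F\|_{Z_{k+K}}+\sum_n\langle t-n\rangle^{-1}d_{k+K,n}.
\]
The terms with $n\leq t/2$ contribute $\preceq t^{-1}$. The others contribute
$\preceq t^{-1+\eta}$ by Cauchy--Schwarz, and their integral over $I_T$ is
$\les\sum\ell_nd_{k+K,n}\preceq1$. This proves the $L^\infty$ bounds in \eqref{d1}
and \eqref{d2}.

\emph{Step 4: local decay and the vector fields.} Write
\[
tD_kP_{\rm f}^{-1}f=\sum_z(t-n)D_kP_{\rm f}^{-1}f_z+D_kP_{\rm f}^{-1}\sum_znf_z.
\]
We estimate the first sum by \eqref{far2} and \eqref{dn2}. For the second we use
Corollary \ref{ILEk}, \eqref{tf} and $\|\sum nf_z\|_{k,T}\les\|tf\|_{k,T}$. Together
with \eqref{far1}, this gives $\|tw_3^{1/2}D_ku\|_{L^2[1,T]}\preceq T^\eta$.

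Finally, $\Box_g\Ga u=\Ga F+[\Box,\Ga]u+[V,\Ga]u$, where $[\Box,\Ga]u$ is $0$ or
$2(F-Vu)$. So \eqref{comm} and Corollary \ref{ILEk} give
$\|u\|_{X^1_k[1,T]}\preceq T^\eta$. Using \eqref{comm} once more, we obtain
$\|\Box u\|_{Y^1_k[1,T]}\preceq T^\eta$.
\end{proof}

\section{Estimates for the nonlinearity}

One vector field is enough to gain a power of $T$ from the null condition.

\begin{lem}\label{gain}
Let $u$ be admissible, $T\geq2$, $j\geq2$ and $a=T^{5/6}$. Put $d=|D_{j-1}u|$ and
$\bar d=|\bar\pa\pa^{\leq j-1}u|$. Suppose that
\[
\|\Box u\|_{Y^1_j[1,T]}+T\sup_{I_T}\|D_ju\|_{L^\infty}\leq A\les T^{1/2}.
\]
Then
\begin{align}
\|\bar d+1_{|t-r|\geq a}\,d\|_{L^2(I_T;L^\infty)}&\les T^{-7/12}\ell_TA,\label{g1}\\
\|\pa^{\leq j-2}\Ga^{\leq1}\N_0(u)\|_{L^2(I_T)}&\les T^{-7/12}\ell_TA^2.\label{g2}
\end{align}
\end{lem}
\begin{proof}
Let $v=\pa^{\leq j-1}\Ga^{\leq1}u$. By \eqref{fa} and \eqref{fc}, on $I_T$,
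\[
\|\pa v\|_{L^\infty L^2}\les A,\qquad
\|v\|_{L^4L^\infty}+a^{-1/2}\|1_{|t-r|\leq a}\bar\pa v\|_{L^2}\les\ell_TA.
\]
By \eqref{vf}, $\bar d+1_{|t-r|\geq a}d\les|v|/a$. Since $T^{1/4}/a=T^{-7/12}$, this
proves \eqref{g1}. By \eqref{null}, the expression in \eqref{g2} is bounded pointwise
by a constant times
\[
(\bar d+1_{|t-r|\geq a}d)|\pa v|+1_{|t-r|\leq a}\,d|\bar\pa v|+d^2|\pa v|,
\]
where the last term accounts for the cubic remainder. The first term is controlled by
\eqref{g1}. The second has norm $\les T^{-1}a^{1/2}\ell_TA^2=T^{-7/12}\ell_TA^2$. The
third has norm $\les T^{-3/2}A^3\les T^{-1}A^2$.
\end{proof}

We now fix the number of derivatives. With $K$ from Proposition \ref{decay}, choose
$k\geq K+6$ so large that
\begin{equation}\label{k}
\vartheta=\frac{K+2}{k-2}\quad\text{satisfies}\quad
-\frac\a2(1-\vartheta)+6\vartheta\leq-\frac\a4 .
\end{equation}
Let $N=2k-2$. Choose $\delta_m$ so that Proposition \ref{decay} holds for this $k$
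and Corollary \ref{ILEk} holds at order $N$. Wherever $|D_{k-1}u|\les1$, the Leibniz
rule gives
\begin{equation}\label{leib}
|\pa^\beta\N(u)-G^{\mu\nu}\pa_{\mu\nu}\pa^\beta u|\les|D_{k-1}u||D_Nu|\qquad(|\beta|\leq N),
\end{equation}
because at most one factor in each term carries more than $k$ derivatives.

\begin{lem}\label{nonlin}
Let $u$ be admissible and $T\geq2$. Suppose that
$\|\Box_gu\|_{Z_{k+K}}\leq M\leq T^{1/4}$, and that $\|D_Nu(t)\|_{L^2}\leq M't^4$ on
$I_T$, where $M'\geq M$. Then
\[
\|\N(u)\|_{Y^1_{k+K}(I_T)}\les T^{-\a/4}MM'.
\]
\end{lem}
\begin{proof}
Let $W=w_1+1/T$ and $n_j=\|W^{-1/2}\pa^{\leq j}\Ga^{\leq1}\N(u)\|_{L^2(I_T)}$. By
\eqref{W} it suffices to bound $n_{k+K}$.

By Proposition \ref{decay}, Lemma \ref{gain} applies with $j=k$ and $A=CMT^\eta$. So
$\N_0$ contributes $O(T^{-1/12}\ell_TA^2)$ to $n_{k-2}$. For $\N_1$, \eqref{HN} gives
\[
|\pa^{\leq k-2}\Ga^{\leq1}\N_1(u)|\les Tw_{1+\a}|D_ku|^2\les Aw_{1+\a}|D_ku|.
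\]
By \eqref{w}, H\"older's inequality and Proposition \ref{decay},
\[
\|w_1^{-1/2}w_{1+\a}D_ku\|_{L^2(I_T)}
\leq\|w_1^{1/2}D_ku\|_{L^2(I_T)}^{1-\a}\|w_3^{1/2}D_ku\|_{L^2(I_T)}^{\a}\les T^{-\a}A.
\]
Since $\a\leq\frac1{12}$ and $\eta=\a/8$, we get $n_{k-2}\les T^{-\a/2}M^2$.

On the other hand, \eqref{leib} gives
$|\pa^{\leq N-2}\Ga^{\leq1}\N(u)|\les T|D_{k-1}u||D_Nu|$, so $n_{N-2}\les T^6MM'$. The
weight $W$ is essentially constant on spacetime boxes of unit size. Interpolating
Sobolev norms on each box and summing by H\"older's inequality, we get
$n_{k+K}\les n_{k-2}^{1-\vartheta}n_{N-2}^\vartheta$. The lemma follows from
\eqref{k}.
\end{proof}

\begin{lem}\label{top}
There are $c_1,C>0$ such that every solution of $\Box_g\phi=\N(\phi)$ on
$J=[t_0,t_1]$, with compact spatial support and $|D_k\phi|\leq c_1$, satisfies
\[
\|\phi\|_{X_N(J)}\leq C\exp\Big(C\int_J\|D_k\phi\|_{L^\infty}dt\Big)\|D_N\phi(t_0)\|_{L^2}.
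\]
\end{lem}
\begin{proof}
Along the solution, $|G|+|\pa G|\les|D_1\phi|$. If
$\int_J\|D_k\phi\|_{L^\infty}\leq c_1$, we apply Corollary \ref{ILEk} and absorb the
terms \eqref{leib}. In general we cut $J$ into at most
$1+c_1^{-1}\int_J\|D_k\phi\|_{L^\infty}$ such intervals.
\end{proof}

\section{Proof of the main theorems}

We use the standard local theory \cite[Chapter 6]{hor}. Smooth solutions exist
locally, are unique, and depend continuously on the data and the coefficients. They
continue as long as the equation stays uniformly hyperbolic and their first and
second derivatives stay bounded.

We may assume $R\geq2$. Translate so that the data are given at $t=R$ and supported
in $\{|x|\leq R\}$. By finite speed of propagation $\phi$ vanishes for $r\geq2t$. Let
$\chi(t)$ be smooth, equal to $0$ for $t\leq R+\frac12$ and to $1$ for $t\geq R+1$.
Then $u=\chi\phi$ is admissible, and $\Box_gu=\N(u)$ on $I_T$ for $T\geq2R+2$. The
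norm $\|\Box_gu\|_{Z_{k+K}}$ is a continuous function of $T_*$.

\begin{proof}[Proof of Theorem \ref{main}]
For small $\ep$ the solution exists up to $t=2R+2$, with
$\|\pa^{\leq N+1}\phi(t)\|_{L^2}\les\ep$. As $k+K+2\leq N$, we have
$\|\Box_gu\|_{Z_{k+K}}\leq C_*\ep$ for $T_*=2R+2$, with some $C_*\geq1$. We make the
bootstrap assumption
\[
\|\Box_gu\|_{Z_{k+K}}\leq M:=2C_*\ep
\]
for a larger $T_*$. Proposition \ref{decay} gives $|D_k\phi|\les M$ and
$\int_R^T\|D_k\phi\|_{L^\infty}dt\les M\ell_T$. By Lemma \ref{top},
$\|D_N\phi(t)\|_{L^2}\les\ep t^{CM}\les Mt^4$. Lemma \ref{nonlin} now shows that
\[
T^c\|\Box_gu\|_{Y^1_{k+K}(I_T)}\les T^{c-\a/4}M^2\leq M^2\qquad(T\geq2R+2).
\]
For small $\ep$ this improves the bootstrap assumption to $C_*\ep$. So the solution
is global, and Proposition \ref{decay} holds for all $T$. This gives (1) and (2).

For (3), write $\Box u=\Box_gu-Vu$. The first term has norm $O(T^{-c})$ in
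$Y[T,\infty)$, and $w_1^{-1/2}Vu$ is square integrable in spacetime by \eqref{d1}.
Hence $\|\Box u\|_{Y[T,\infty)}\to0$. By Lemma \ref{free}, the free waves with the
same data as $u$ at time $T$ converge in energy as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
By \eqref{HPhi} and \eqref{sob} with $\vartheta=\frac1{100}$, we have
$|D_j\Phi|=O(t^{-1+2/100})$ for all $j$. Here we bound $E_2$ by using
$|\Om f|\les t|\pa f|$ once. It follows that
$\|\Box(\chi\Phi)\|_{Y^1_j[1,T]}=O(T^{3/100})$ for all $j$. Since
$\frac1{12}-\frac6{100}>c$, Lemma \ref{gain} shows that
\[
M=2+2\sup_{T\geq1}T^c\|\pa^{\leq k+K}\Ga^{\leq1}\Box(\chi\Phi)\|_{L^1(I_T;L^2)}
\]
is finite. Let $M'=M+\sup_tt^{-4}\|D_N\Phi(t)\|_{L^2}$.

Let $T_0\geq\max(M^4,2R+2)$ be large, depending on $M$ and $M'$. By continuous
dependence, for small $\ep_0$ the solution $\phi$ exists up to $T_0$, and for
$T_*=T_0$ it satisfies
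\begin{equation}\label{start}
\|\Box_gu\|_{Z_{k+K}}\leq M/2,\qquad\|D_N\phi(t)\|_{L^2}\leq M't^4\quad(t\leq T_*).
\end{equation}
Assume that $\|\Box_gu\|_{Z_{k+K}}\leq M$ for a larger $T_*$. We claim that
\begin{equation}\label{doubling}
\sup_{I_T}\|D_N\phi\|_{L^2}\leq16\|D_N\phi(T/2)\|_{L^2}\qquad(T_0\leq T\leq T_*).
\end{equation}
Granting this, the second bound in \eqref{start} persists up to $T_*$. Lemma
\ref{nonlin} then gives, for $T\geq T_0$,
\[
T^c\|\Box_gu\|_{Y^1_{k+K}(I_T)}\leq CT_0^{c-\a/4}MM'\leq M/2,
\]
and we conclude as in the proof of Theorem \ref{main}.

To prove \eqref{doubling}, put $D=|D_N\phi|$ and $\bar D=|\bar\pa\pa^{\leq N}\phi|$.
Let $a,d,\bar d$ be as in Lemma \ref{gain} with $j=k$, and let
\[
\mathcal E=\sup_{I_T}\|D\|_{L^2}^2+a^{-1}\|1_{|t-r|\leq a}\bar D\|_{L^2(I_T)}^2.
\]
Apply \eqref{ghost} to $\pa^\beta\phi$ and sum over $|\beta|\leq N$. For the
principal terms use \eqref{id} with $H=h-G$ and $\sigma=0$. The boundary terms are
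small multiples of $\|D\|_{L^2}^2$, because $|H|\les\ep_0+MT^{-1+\eta}$. Apart from
higher order terms, the terms containing $\pa G$ and the terms \eqref{leib} are null
forms, to which \eqref{null} applies. Therefore
\[
\mathcal E\leq24\|D(T/2)\|^2_{L^2}
+C\int_{I_T}\!\int\big[(\ep_0w_1+\bar d+d^2+d/a)D^2+d\bar DD\big]dx\,dt.
\]
By \eqref{d1} and Lemma \ref{top}, the term with $w_1$ is at most
$C(M)\ep_0\|D(T/2)\|_{L^2}^2$. For the other terms we use $d\les MT^{-1+\eta}$ and
\eqref{g1}, splitting the last one at $|t-r|=a$. They are bounded by
$C(M)T^{-1/12+\eta}\ell_T\,\mathcal E$. Choosing $T_0$ large and then $\ep_0$ small
gives \eqref{doubling}.
\end{proof}

\section{Blow up at the speed of light}

We prove Theorem \ref{sharp}; the notation is local to this section. Use the
coordinates $s=t+x_1+s_0$, $q=t-x_1$ and $y=(x_2,x_3)$. The metric
$g^{-1}=m_0^{-1}+H\,\pa_q\otimes\pa_q$ has constant determinant, so
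\[
\Box_g=-4\pa_s\pa_q+\Delta_y+\pa_q(H\pa_q).
\]
Define functions of $s$ by
\[
a=\frac{\log s}s,\quad\Lambda=e^{\frac12\log^2s},\quad
\zeta=a-\frac i2\Big(a+\frac{a'}a\Big),\quad\sigma=4\zeta^2+4i(a\zeta+\zeta').
\]
Then $\Lambda'=a\Lambda$, and $\sigma$ is real. The functions $a,\zeta,\sigma$ and
all their derivatives are $O(a)$, and $a\geq\Lambda^{-1/2}$ for large $s$. Let
$\chi(q,y)$ be a smooth cutoff, supported in the unit ball and equal to $1$ on the
ball of radius $\frac12$. Set
\[
H=\chi(q,y)\big(4aq+\sigma|y|^2\big).
\]
This has the support and size stated in the theorem. The first term compresses a wave
in its direction of motion, and the second confines it transversally.

We construct exact local solutions of Gaussian beam type \cite{ral}. Let $f$ be
holomorphic and $\xi=\Lambda(\zeta|y|^2-iq)$. Where $\chi=1$, direct computation
gives
\[
\Box_g\big(A(s)f(\xi)\big)=4\Lambda(iA'+\zeta A)f'
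+\Lambda^2A|y|^2\big(4\zeta^2+4i(a\zeta+\zeta')-\sigma\big)f''.
\]
This vanishes if $A'=i\zeta A$, and we may normalize $A$ so that $|A|^2=a\Lambda$.
Note that $\operatorname{Re}\xi\geq0$. For $L\geq1$ and an integer $n\geq3$ put
\[
\psi_L=\chi(2q,2y)\,A\,(1+L\xi)^{-n}.
\]
On the support of the derivatives of this cutoff, either $|y|\geq\frac18$ or
$|q|\geq\frac18$. In both cases $|\xi|\gtrsim a\Lambda$, while
$|\pa^j\xi|\les\Lambda$. Hence
\[
|\pa^{\leq1}\Box_g\psi_L|\leq C_n\Lambda^{1/2}a^{-2}(La\Lambda)^{-n}\leq C_nL^{-n}.
\]
Let $\psi$ solve $\Box_g\psi=0$ with the same data as $\psi_L$ at $t=0$. These data
are supported in the unit ball and have $C^j$ norm at most $C_{n,j}L^{j+1}$. Write
$\Lambda_t=\Lambda(2t+s_0)$. Since $|\pa^{\leq2}H|\les a(2t+s_0)$, the standard energy
estimate and Gronwall's inequality give
\[
\|(\psi-\psi_L)(t)\|_{L^\infty}\les\|D_1(\psi-\psi_L)(t)\|_{L^2}\leq C_nL^{-n}\Lambda_t^{C_0},
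\]
with $C_0$ independent of $n$ and $L$. On the other hand
$|\psi_L(t,te_1)|\geq\Lambda_t^{1/4}$.

Suppose that every solution of $\Box_g\psi=0$ with smooth data supported in the
closed unit ball were bounded on $\{t\geq0\}$. By the Banach--Steinhaus theorem,
$\sup|\psi|$ would be bounded by a constant times the $C^j$ norm of the data, for some
fixed $j$. Choose $n\geq C_0(4j+8)+3$, and for large $L$ choose $t$ with
$\Lambda_t=L^{4j+8}$. The estimates above give $L^{j+2}\leq C(L^{j+1}+1)$, which is
false for large $L$.

So there is a real solution $\psi$, with smooth data supported in the unit ball, such
that $\sup\psi=+\infty$. For small $\ep>0$ the function $\phi=-\log(1-\ep\psi)$
solves $\Box_g\phi=g^{\mu\nu}\pa_\mu\phi\pa_\nu\phi$, and its data tend to zero in
$C^\infty$ with $\ep$. It becomes infinite at the first time when $\max_x\ep\psi=1$.
This proves Theorem \ref{sharp}.\qed

\end{document}
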